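\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\roman*)}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calk}{\mathcal{K}}
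\newcommand{\kk}{\Bbbk}
\newcommand{\bp}{\bar{p}}
\newcommand{\eps}{\epsilon}

\title{The Eigenvalues and Jordan Blocks of Twisted Descent Operators\\ and Applications to Card-Shuffling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pang computed the spectrum of descent operators twisted by an involution of a graded connected real Hopf algebra. We compute it for twists by any family of morphisms and antimorphisms, commuting or not, over any field. We then measure how far her operators are from being diagonalisable. Their Jordan blocks in degree $n$ have size at most $2n-1$, and this is optimal. For riffle-shuffles that rotate or flip an arbitrary prescribed set of piles, we find the exact minimal polynomial, the full list of diagonalisable cases, and a basis of generalised eigenvectors. We also find the least polynomial annihilating an Adams operator in degree $n$ of all graded connected Hopf algebras of characteristic zero.
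\end{abstract}

\section{Introduction}

The convolution powers $\Psi_a=\id^{*a}$ on a graded connected Hopf algebra $\calh$ are called Adams operators. On the shuffle algebra they describe the riffle-shuffle \cite{BD92,DPR14}, and Aguiar and Lauve \cite{AL15} found their characteristic polynomials in general. Prescribing the degrees of the tensor factors gives the descent operators of Patras \cite{Pat94}, whose spectra are in \cite{Pan18}.

Pang \cite{Pan21} inserted an involution $\tau$ into some of the tensor factors, to model rotating or flipping piles of cards. The resulting \emph{hyperoctahedral descent operators} generalise the Mantaci--Reutenauer algebra \cite{MR95}. Her main theorem \cite[Sec.~2.3]{Pan21} gives their eigenvalues and algebraic multiplicities over $\mathbb R$, and she remarks that the proof extends to simultaneously diagonalisable twists. She also reports that these operators can fail to be diagonalisable, even when $\calh$ is cocommutative. For the riffle-shuffles that turn every other pile she constructs eigenbases, with one exception: for rotations and an even number of piles, the eigenvalue $0$ is left untreated.

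We remove the hypotheses on the twists and on the field from her main theorem, and supplement the eigenvalues with sharp information on Jordan blocks. Our results are:
\begin{itemize}
\item Theorem \ref{thm:spectrum}, the characteristic polynomial of any descent operator twisted by graded morphisms or antimorphisms, over any field. The twists need not commute, be invertible or be diagonalisable.
\item Theorem \ref{thm:blocks}, that every hyperoctahedral descent operator has Jordan blocks of size at most $2n-1$ on $\calh_n$, and at most $n$ if $\calh$ is commutative or cocommutative. Both bounds are attained for all $n$.
\item Theorems \ref{thm:minpoly} and \ref{thm:basis}, the exact minimal polynomial and a generalised eigenbasis for the riffle-shuffle operator with any pattern of rotated piles, or of flipped piles. These cover the exception above, and show precisely which patterns are diagonalisable (Corollary \ref{cor:diag}).
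\item Theorem \ref{thm:universal}, the least polynomial annihilating Pang's rotation operators on all graded connected Hopf algebras of characteristic zero. For $\Psi_a$ the corresponding polynomial is $\prod_{k=1}^n(z-a^k)^{n+1-k}$.
\end{itemize}
So we determine the largest Jordan block for each eigenvalue of these shuffles. We do not determine the number of blocks of every size.

Several earlier works are close to ours. Li and Zhou \cite{LZ24} triangularise the Adams operators in any characteristic, and give an example where $\Psi_2$ is not diagonalisable. Nilpotency bounds for the antipode appear in \cite{AL15,Gri23}. The Loewy length of the Mantaci--Reutenauer algebra is studied in \cite{Bon06}, and versions of this algebra for any finite group in \cite{Hsi09,BBS23}. Idempotents for the alternating flip shuffles go back to \cite{BB92}, and shuffles with arbitrary patterns of reversed piles appear in \cite{DFH13}. Eigenvalues of some coloured riffle-shuffles are in \cite{NS21}, and the minimal polynomial of a non-riffle descent algebra shuffle is in \cite{GP25}.

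Section \ref{sec:descent} treats general twisted descent operators. Section \ref{sec:riffle} specialises to riffle-shuffle operators on commutative or cocommutative Hopf algebras, and Section \ref{sec:general} drops this assumption on the algebra. Section \ref{sec:cards} draws the consequences for decks of cards.

\section{Twisted Descent Operators}\label{sec:descent}

Throughout, $\calh=\bigoplus\calh_n$ is a graded connected Hopf algebra over a field $\kk$, each $\calh_n$ is finite-dimensional, and $n\ge1$. We write $m$ for any iterated product, $\Delta^{[l]}$ for the coproduct into $l$ factors, and $f*g=m\circ(f\otimes g)\circ\Delta$. For a weak-composition $D=(d_1,\dots,d_l)$ of $n$, the component of $\Delta^{[l]}$ in $\calh_{d_1}\otimes\dots\otimes\calh_{d_l}$ is $\Delta_D$.

Following \cite{Pan21}, an \emph{ambimorphism} is a linear map that is an algebra morphism or antimorphism, and also a coalgebra morphism or antimorphism. Ours are always graded and fix $1$. They preserve the space $\Prim\calh$ of primitives.

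\begin{defn}
Let $\calt$ be any set of ambimorphisms of $\calh$. A \emph{$\calt$-descent operator} on $\calh_n$ is a finite sum
\begin{equation}\label{eq:theta}
\Theta=\sum_{D,\mathbf T}c_{D,\mathbf T}\;m\circ(T_1\otimes\dots\otimes T_l)\circ\Delta_D,
\end{equation}
where $c_{D,\mathbf T}\in\kk$ and $\mathbf T=(T_1,\dots,T_l)\in\calt^l$.
\end{defn}

The hyperoctahedral descent operators are the case $\calt=\{\id,\tau\}$ with $\tau^2=\id$.

\subsection{Eigenvalues}

Let $F^i$ be the $i$th power of the ideal $\bigoplus_{n\ge1}\calh_n$, and put $P=\Prim(\gr_F\calh)$. The space $P=\bigoplus P_i$ inherits the original degree, and $\calt$ acts on each $P_i$. Let $S(P)$ be the symmetric algebra of $P$ if $\kk$ has characteristic $0$, and its quotient by the $q$th powers of elements of $P$ if $\kk$ has characteristic $q>0$. It is a Hopf algebra in which $P$ is primitive. In these two cases put, respectively,
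\[
\gamma(x)=(1-x)^{-1}\qquad\text{and}\qquad\gamma(x)=1+x+\dots+x^{q-1}.
\]

For a partition $\lambda=(\lambda_1,\dots,\lambda_k)$ of $n$, let $S^\lambda(P)$ be spanned by the products $p_1\cdots p_k$ with $p_j\in P_{\lambda_j}$. Write $B\models(\lambda,D)$ if $B_1|\dots|B_l$ is a set-composition of $\{1,\dots,k\}$, with empty blocks allowed, such that $\sum_{j\in B_i}\lambda_j=d_i$ for all $i$. Formula \eqref{eq:theta}, interpreted in $S(P)$, restricts to the following operator on $S^\lambda(P)$:
\begin{equation}\label{eq:thetalambda}
\Theta_\lambda(p_1\cdots p_k)=\sum_{D,\mathbf T}c_{D,\mathbf T}\sum_{B\models(\lambda,D)}\ \prod_i\prod_{j\in B_i}T_i(p_j).
\end{equation}

A \emph{colour} is a function $\chi:\calt\to\kk$. We multiply colours pointwise, and write $[\chi]$ for the corresponding element of their monoid ring over $\mathbb Z$.

\begin{thm}\label{thm:spectrum}
Let $\kk$ be any field and $\Theta$ any $\calt$-descent operator on $\calh_n$.
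\begin{enumerate}
\item The characteristic polynomial of $\Theta$ is $\prod_{\lambda\vdash n}\det(z-\Theta_\lambda)$.
\item In characteristic $0$, this product is determined by the coefficients $c_{D,\mathbf T}$ and the traces $\tr(g|P_i)$, for $g$ in the monoid generated by $\calt$. With $\mu$ the M\"obius function, these traces are given by
\[
\sum_i\tr(g|P_i)\,x^i=\sum_{e\ge1}\frac{\mu(e)}{e}\log\Big(\sum_{N\ge0}\tr(g^e|\calh_N)\,x^{eN}\Big).
\]
\item Suppose that the members of $\calt$ commute and $\kk$ is algebraically closed. Then each multiset $\{(\lambda_1,\chi_1),\dots,(\lambda_k,\chi_k)\}$ of coloured parts with total size $n$ contributes the eigenvalue
\[
\sum_{D,\mathbf T}c_{D,\mathbf T}\sum_{B\models(\lambda,D)}\ \prod_i\prod_{j\in B_i}\chi_j(T_i),
\]
with multiplicity the coefficient of $\prod_jx_{\lambda_j,\chi_j}$ in $\prod_{i,\chi}\gamma(x_{i,\chi})^{b_{i,\chi}}$. If $\calh_{N,\chi}$ is the joint generalised $\chi$-eigenspace of $\calt$ in $\calh_N$, the integers $b_{i,\chi}$ are determined by
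\begin{equation}\label{eq:b}
\sum_{N,\chi}\dim\calh_{N,\chi}\,[\chi]\,x^N=\prod_{i,\chi}\gamma([\chi]x^i)^{b_{i,\chi}}.
\end{equation}
\end{enumerate}
\end{thm}

For $\calt=\{\id,\tau\}$ in characteristic $0$ there are two relevant colours, and part iii) becomes Pang's theorem. Her two identities for the multiplicities are the specialisations $[\chi]\mapsto1$ and $[\chi]\mapsto\chi(\tau)$ of \eqref{eq:b}. Taking $\calt$ to be a finite cyclic group gives the spectrum of the cyclic descent operators proposed in \cite[Sec.~1]{Pan21}.

\begin{example}\label{ex:conv}
On $S(P)$, the operator $T_1*\dots*T_a$ is the algebra morphism extending $T_1+\dots+T_a$. So its eigenvalues on $\calh$ are products of eigenvalues of $T_1+\dots+T_a$ on $P$, whether or not the $T_i$ commute.
\end{example}

The proof passes to associated graded algebras, as in \cite{AL15,Pan21}. Call a filtration of $\calh$ by graded subspaces \emph{admissible} if it is finite in each degree and is respected by the Hopf structure and by $\calt$. Then each $\gr T$ is an ambimorphism of $\gr\calh$, and $\gr\Theta$ is again given by \eqref{eq:theta}. It has the same characteristic polynomial as $\Theta$.

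\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
i) The filtration $F$ is admissible. The algebra $\gr_F\calh$ is generated by $F^1/F^2$, which consists of primitives. By the Milnor--Moore theorem \cite[Th.~5.18, 6.11]{MM65} (applied after doubling degrees, to avoid signs), such a Hopf algebra is the enveloping algebra of $P$ in characteristic $0$, and the restricted enveloping algebra of $P$ in positive characteristic.

Filter $\gr_F\calh$ by \emph{length}, the $k$th term being spanned by products of at most $k$ primitives. This is also admissible. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, ordinary or restricted, the associated graded Hopf algebra is $S(P)$. Its degree $n$ part is $\bigoplus_{\lambda\vdash n}S^\lambda(P)$, which proves i).

ii) The map $g$ acts on $S(P)$ as an algebra morphism, so
\[
\log\sum_N\tr(g|\calh_N)x^N=-\sum_i\log\det(1-x^ig|P_i)=\sum_{i,e\ge1}\frac1e\tr(g^e|P_i)\,x^{ie}.
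\]
M\"obius inversion gives the formula. In characteristic $0$, the traces determine the composition factors of each $P_i$ as a module for the monoid. Composition series of the $P_i$ induce an admissible filtration of $S(P)$, so $\det(z-\Theta_\lambda)$ depends only on these factors.

iii) Order a basis of each $P_i$ so that all members of $\calt$ are triangular. The diagonal entries assign a colour to each basis vector; let $b_{i,\chi}$ count those of colour $\chi$. The monomials in these vectors, with exponents below $q$ in characteristic $q$, form a basis of $S(P)$. Order the monomials by the sum of the indices of their factors. Then \eqref{eq:thetalambda} is triangular with the stated diagonal entries, and counting monomials gives the multiplicities. Each $T\in\calt$ is also triangular, with diagonal entries $\prod_j\chi_j(T)$. This gives \eqref{eq:b}, which determines the $b_{i,\chi}$ by induction on $i$.
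\end{proof}

\subsection{Jordan Blocks}

From now on, $\kk$ has characteristic $0$.

\begin{thm}\label{thm:blocks}
Suppose that the members of $\calt$ commute and are diagonalisable. Then the Jordan blocks of any $\calt$-descent operator on $\calh_n$ have size at most $2n-1$. If $\calh$ is commutative or cocommutative, they have size at most $n$. For every $n$, each bound is attained by $\id*\tau$ for some $\calh$ and some involutive Hopf morphism $\tau$.
\end{thm}

\begin{proof}
Suppose that an admissible filtration has at most $N$ layers in degree $n$, and that $\gr\calh$ is commutative and cocommutative. Then $\gr\calh$ is the symmetric algebra on its primitives. These have a homogeneous basis of joint eigenvectors of $\calt$, and by \eqref{eq:thetalambda} the monomials in this basis diagonalise $\gr\Theta$. Hence the product of $\Theta-\beta$, over the distinct eigenvalues $\beta$, maps each term of the filtration into the next smaller one. Its $N$th power vanishes, so the blocks have size at most $N$.

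For cocommutative $\calh$, the length filtration has $N=n$. The commutative case follows by graded duality.

For general $\calh$ we combine $F$ with the coradical filtration $C_0\subseteq C_1\subseteq\cdots$. This is the dual of the filtration $F$ of $\calh^*$, so it is admissible, and $\gr_C\calh$ is commutative because $\gr_F\calh^*$ is cocommutative. Put
\[
W^w=\sum_{i-c\ge w}F^i\cap C_c .
\]
Any two filtrations of a finite-dimensional space have a common adapted basis. Choose one in each degree. For a basis vector $b$, let $i(b)$ be the largest $i$ with $b\in F^i$, and $c(b)$ the least $c$ with $b\in C_c$. Then $W^w$ is spanned by the $b$ whose \emph{weight} $i(b)-c(b)$ is at least $w$. Extend $i$, $c$ and the weight additively to tensor products of basis vectors.

The product, the coproduct and the members of $\calt$ never decrease $i$ and never increase $c$. So $W$ is admissible. Moreover $m-m^{\mathrm{op}}$ strictly decreases $c$, and $\Delta-\Delta^{\mathrm{op}}$ strictly increases $i$. Both therefore strictly increase the weight, so $\gr_W\calh$ is commutative and cocommutative. On $\calh_n$ we have $1\le i,c\le n$. The weights lie in $[1-n,n-1]$, and we may take $N=2n-1$.

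Sharpness follows from Theorems \ref{thm:minpoly} and \ref{thm:universal}, applied to the pattern $(+,-)$.
\end{proof}

\section{The Riffle-Shuffle Operators}\label{sec:riffle}

Let $\tau$ be an involutive ambimorphism. A \emph{pattern} is a sequence $\eps\in\{+1,-1\}^a$ with $a\ge2$. Put
\[
R=R_\eps=T_1*\dots*T_a,\qquad T_r=\begin{cases}\id&\text{if }\eps_r=+1,\\ \tau&\text{if }\eps_r=-1.\end{cases}
\]
The operators of \cite[Sec.~3]{Pan21} come from the \emph{alternating} patterns, where $\eps_{r+1}=-\eps_r$ for all $r$. We call $\eps$ \emph{antipalindromic} if $\eps_{a+1-r}=-\eps_r$ for all $r$. Put
\[
\delta=\sum_r\eps_r,\qquad M_k=\sum_r(2r-a-1)^k\eps_r,\qquad \cale_n=\{a^i\delta^j: i,j\ge0,\ 1\le i+j\le n\},
\]
with $0^0=1$. For $\beta\in\cale_n$, let $\ell(\beta)$ be the least $i+j\ge1$ with $a^i\delta^j=\beta$. By Example \ref{ex:conv}, the eigenvalues of $R$ on $\calh_n$ lie in $\cale_n$.

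In this section $\calh$ is cocommutative. We call $\tau$ a \emph{rotation} if it is an algebra morphism, and a \emph{flip} if it is an algebra antimorphism. All statements about minimal polynomials transfer to commutative $\calh$ by duality, with the kind of $\tau$ read from $\tau^*$.

The main example is the free associative algebra on primitive letters $1,\dots,n,\bar1,\dots,\bar n$ of degree one. Here $\tau$ exchanges $r$ and $\bar r$, and extends to a rotation or to a flip. Let $\calb_n$ be the set of \emph{signed permutations}, the words containing exactly one of $r,\bar r$ for each $r$, exactly once. The span $\kk\calb_n$ is stable under $R$.

\subsection{Minimal Polynomials}

Let $\cala=\kk\langle\langle X,Y\rangle\rangle$. A word has \emph{bidegree} $(i,j)$ if it contains $i$ letters $X$ and $j$ letters $Y$. The \emph{order} $\ord G$ of a series $G$ is the least length of a word occurring in it. Let $\tau$ act on $\cala$ by $X\mapsto X$, $Y\mapsto-Y$, as an automorphism for rotations and as an antiautomorphism for flips. On Lie elements of bidegree $(i,j)$ it acts by $(-1)^j$ or by $(-1)^{i-1}$ respectively. Define the Lie series
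\[
\Lambda=\log\big(e^{X+\eps_1Y}\cdots e^{X+\eps_aY}\big),\qquad\Lambda^\pm=\tfrac12(\Lambda\pm\tau\Lambda).
\]
Their linear terms are $aX$ for $\Lambda^+$ and $\delta Y$ for $\Lambda^-$.

\begin{thm}\label{thm:minpoly}
The minimal polynomial of $R_\eps$ on $\kk\calb_n$ is $\prod_{\beta\in\cale_n}(z-\beta)^{s(\beta)}$, with the exponents below. It annihilates $R_\eps$ on $\calh_n$ for every cocommutative $\calh$ with an involution of the same kind.
\begin{enumerate}
\item If $|\delta|\ge2$, then $s(\beta)=1$ for all $\beta$.
\item If $|\delta|=1$, then $s(\beta)=1$ for $\beta=\pm1$, and otherwise $s(\beta)=1+\lfloor(n-\ell(\beta))/\nu\rfloor$, where
\[
\nu=\begin{cases}\infty&\text{if $\eps$ is alternating},\\ 1&\text{if $\tau$ is a flip, $\delta=1$ and $M_1\ne0$},\\ 2&\text{otherwise}.\end{cases}
\]
\item If $\delta=0$, then $s(\beta)=1$ for $\beta\ne0$, and $s(0)=\min\{t:o_t>n\}$, where
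\begin{equation}\label{eq:orders}
o_0=1,\qquad o_{t+1}=\min\{i+jo_t:\Lambda^-\text{ has a non-zero component of bidegree }(i,j)\}.
\end{equation}
If $\tau$ is a flip and $\eps$ is antipalindromic, then $o_1=\infty$ and $s(0)=1$. In all other cases there is a least $\rho$ with $M_\rho\ne0$, where for flips only even $\rho$ are considered, and $o_{t+1}=o_t+\rho$ whenever $o_t\ge\rho-1$. Thus $s(0)=\lceil n/\rho\rceil$ if $\rho\le2$, and $s(0)=n/\rho+O(1)$ for any fixed such pattern.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:diag}
The operator $R_\eps$ is diagonalisable on every cocommutative $\calh$, or equivalently on $\kk\calb_n$ for every $n$, if and only if one of the following holds:
\begin{itemize}
\item $|\delta|\ge2$;
\item $|\delta|=1$ and $\eps$ is alternating;
\item $\delta=0$, $\tau$ is a flip and $\eps$ is antipalindromic.\qed
\end{itemize}
\end{cor}

\begin{example}
The table gives the size of the largest Jordan block on $\kk\calb_n$.
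\[
\begin{array}{c|ccccc}
\eps&(+,-)&(+,-,+)&(+,+,-)&(+,-,-,+)&(+,+,+,-)\\ \hline
\text{rotation}&n&1&\lceil n/2\rceil&\lceil n/2\rceil&1\\
\text{flip}&1&1&n&\lceil n/2\rceil&1
\end{array}
\]
\end{example}

The proof has two steps. First we replace $R$ by a substitution in the variables $X,Y$, using the convolution calculus of \cite{Pat94,Reu93}. Then we simplify this substitution by a change of variables, in the manner of the Poincar\'e--Dulac normal form.

\subsection{Reduction to Two Variables}

We use three standard facts about cocommutative $\calh$ \cite{Pat94,Reu93}. The Eulerian idempotent $\pi=\log_*\id$ is a projection onto $\Prim\calh$. The convolution commutator of two maps into $\Prim\calh$ is again such a map. The convolution exponential of a graded map into $\Prim\calh$ is a coalgebra morphism.

Let $\ev$ be the algebra morphism from $\cala$ to the convolution algebra of $\calh$ given by
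\[
\ev(X)=\tfrac12(\id+\tau)\circ\pi,\qquad\ev(Y)=\tfrac12(\id-\tau)\circ\pi.
\]
It is defined on infinite series because words longer than $n$ act as zero on $\calh_n$. By cocommutativity, $\tau\circ\ev(G)=\ev(\tau G)$ for both kinds of $\tau$. In particular $\id=\ev(e^{X+Y})$, $\tau=\ev(e^{X-Y})$ and $R=\ev(e^\Lambda)$.

A \emph{substitution} is a continuous algebra endomorphism $\Gamma$ of $\cala$ that commutes with $\tau$ and sends $X,Y$ to Lie series. Put $\hat\Gamma=\ev(\Gamma e^{X+Y})$. The substitution
\[
\Phi:\quad X\mapsto\Lambda^+,\quad Y\mapsto\Lambda^-
\]
has $\hat\Phi=R$. Let $\cala_n$ be the space of series without constant term, modulo those of order greater than $n$.

We write $p_1,p_2,\dots$ for primitives fixed by $\tau$, and $\bp_1,\bp_2,\dots$ for primitives negated by $\tau$. For $G$ of bidegree $(i,j)$, let $G\langle p;\bp\rangle\in\calh$ be the sum over all $i!\,j!$ ways of replacing the letters $X$ in each word bijectively by $p_1,\dots,p_i$, and the letters $Y$ by $\bp_1,\dots,\bp_j$.

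\begin{lem}\label{lem:ev}
\leavevmode
\begin{enumerate}
\item $\ev(G)\circ\hat\Gamma=\ev(\Gamma G)$ for every $G\in\cala$ and every substitution $\Gamma$.
\item If $\ord G\ge i+j$, and $G_{ij}$ is the component of $G$ of bidegree $(i,j)$, then
\[
\ev(G)(p_1\cdots p_i\bp_1\cdots\bp_j)=G_{ij}\langle p;\bp\rangle.
\]
\item The minimal polynomial of $\Phi$ on $\cala_n$ annihilates $R$ on $\calh_n$, and equals the minimal polynomial of $R$ on $\kk\calb_n$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Since $\hat\Gamma$ is a coalgebra morphism, composing with it on the right respects convolution. So it suffices to treat $G=X$ and $G=Y$. We have $\pi\circ\hat\Gamma=\log_*\hat\Gamma=\ev(\Gamma X+\Gamma Y)$. Now compose on the left with $\frac12(\id\pm\tau)$, noting that $\tau$ fixes $\Gamma X$ and negates $\Gamma Y$.

ii) The iterated coproduct distributes the $i+j$ primitives among the tensor factors. Both $\ev(X)$ and $\ev(Y)$ kill $1$, so only words of length $i+j$ contribute, with one primitive in each factor. Finally, $\ev(X)$ fixes each $p$ and kills each $\bp$, while $\ev(Y)$ does the opposite.

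iii) By i), every polynomial $\varphi$ satisfies
\begin{equation}\label{eq:poly}
\ev(G)\circ\varphi(R)=\ev(\varphi(\Phi)G).
\end{equation}
Take $G=e^{X+Y}-1$, which evaluates to the identity on $\calh_n$. This shows that $\varphi(R)=0$ on $\calh_n$ whenever $\varphi(\Phi)=0$ on $\cala_n$.

For the converse, by \eqref{eq:poly} it suffices to show that each non-zero $G\in\cala_n$ acts non-trivially on $\kk\calb_n$. Choose $(i,j)$ with $G_{ij}\ne0$ and $i+j=\ord G$, and split $\{1,\dots,n\}$ into $i+j$ non-empty sets. On each set, form an iterated bracket that uses one of $r+\bar r$, $r-\bar r$ for each element $r$. This is a non-zero primitive eigenvector of $\tau$, and changing one sign changes its eigenvalue. So we obtain $p_1,\dots,p_i,\bp_1,\dots,\bp_j$ on disjoint sets of letters. Their products in different orders are linearly independent elements of $\kk\calb_n$. Hence $G_{ij}\langle p;\bp\rangle\ne0$, and ii) applies.
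\end{proof}

\subsection{A Normal Form}

We need the parts of $\Lambda$ that are linear in one of the variables. Put
\[
\sigma(\zeta)=\frac{\sinh(\zeta/2)}{\zeta/2},\qquad c_r=\frac12\Big(\sum_{k<r}\eps_k-\sum_{k>r}\eps_k\Big).
\]
To first order in $Z$, one has $e^{A+Z}=\big(1+e^{\ad A/2}\sigma(\ad A)Z\big)e^A$. Apply this to each factor of $e^\Lambda=\prod_re^{X+\eps_rY}$, move the exponentials to the right, and compare with the same formula for $e^\Lambda$ itself. The result is
\begin{align}
\Lambda&\equiv\delta Y+\Big[\frac{\sigma(\zeta)}{\sigma(\delta\zeta)}\sum_re^{c_r\zeta}\Big]_{\zeta=\ad Y}X&&\text{modulo degree $\ge2$ in $X$},\label{eq:linX}\\
\Lambda&\equiv aX+\Big[\frac{\sigma(\zeta)}{\sigma(a\zeta)}\sum_k\frac{M_k\zeta^k}{2^kk!}\Big]_{\zeta=\ad X}Y&&\text{modulo degree $\ge2$ in $Y$}.\label{eq:linY}
\end{align}

The map $\Phi$ multiplies a word of bidegree $(i,j)$ by $a^i\delta^j$, up to longer words. So its set of eigenvalues on $\cala_n$ is $\cale_n$. Let $U$ be the component of $X$ in the generalised eigenspace of $a$, and $V$ the component of $Y$ in that of $\delta$. These components are compatible as $n$ grows, so they define elements of $\cala$.

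On each $\cala_n$ the spectral projections are polynomials in $\Phi$. Therefore $U$ and $V$ are Lie series with linear terms $X$ and $Y$, and $\tau U=U$, $\tau V=-V$. In particular we may use $U,V$ as new variables, and Lie series in $X,Y$ are the same as Lie series in $U,V$. As $\Phi$ is an algebra morphism, a word in $U,V$ of bidegree $(i,j)$ is a generalised eigenvector for $a^i\delta^j$.

\begin{lem}\label{lem:normal}
If $|\delta|\ge2$, then $\Phi U=aU$ and $\Phi V=\delta V$. If $|\delta|=1$, then $\Phi V=\delta V$ and $\Phi U=f(\ad V)U$. Here $f$ is a power series with $f(0)=a$ and $f(\delta\zeta)=f(\zeta)$, and $f-a$ vanishes to order exactly $\nu$, the number defined in Theorem \ref{thm:minpoly}.
\end{lem}

\begin{proof}
Expand $\Phi U$ and $\Phi V$ as Lie series in $U,V$. Only bidegrees with $a^i\delta^j=a$, respectively $a^i\delta^j=\delta$, can occur. A non-linear Lie term has $i,j\ge1$. If $|\delta|\ge2$, such a term has $|a^i\delta^j|>\max(a,|\delta|)$, so there are none. If $|\delta|=1$, there are none in $\Phi V$, and those in $\Phi U$ have $i=1$ and $\delta^j=1$. They are multiples of $(\ad V)^jU$, which gives the series $f$.

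To find $f$, work modulo degree $\ge2$ in $X$. Then $U\equiv\psi(\ad Y)X$ for a series $\psi$ with $\psi(0)=1$. By \eqref{eq:linX}, $\Lambda^+\equiv g(\ad Y)X$, where
\[
g(\zeta)=\sum_r\cosh(c_r\zeta)\ \text{ for rotations},\qquad g(\zeta)=\sum_re^{c_r\zeta}\ \text{ for flips}.
\]
The equation $\Phi U=f(\ad V)U$ becomes $\psi(\delta\zeta)g(\zeta)=f(\zeta)\psi(\zeta)$. If $\delta=1$, then $f=g$. If $\delta=-1$, then $f$ is even and $f(\zeta)^2=f(\zeta)f(-\zeta)=g(\zeta)g(-\zeta)$, so again $f=g$ for rotations. Explicitly,
\[
\begin{array}{ll}
f=a+\frac12\sum_rc_r^2\,\zeta^2+\cdots&\text{for rotations},\\[3pt]
f=a+\sum_rc_r\,\zeta+\frac12\sum_rc_r^2\,\zeta^2+\cdots&\text{for flips with }\delta=1,\\[3pt]
f^2=a^2+\frac12\sum_{r,k}(c_r-c_k)^2\,\zeta^2+\cdots&\text{for flips with }\delta=-1.
\end{array}
\]
Now $c_{r+1}-c_r=\frac12(\eps_r+\eps_{r+1})$ and $c_1=\frac12(\eps_1-\delta)$. If $\eps$ is alternating, all $c_r$ vanish and $f=a$. Otherwise the rational numbers $c_r$ are not all equal, so the displayed sums of squares are non-zero. Since $\sum_rc_r=-M_1/2$, the order of $f-a$ is $\nu$.
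\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minpoly}]
By Lemma \ref{lem:ev}, we must find the minimal polynomial of $\Phi$ on $\cala_n$.

i) By Lemma \ref{lem:normal}, the words in $U,V$ are eigenvectors.

ii) The generalised eigenspaces of $\pm1$ are spanned by powers of $V$, which are eigenvectors. Any other eigenvalue is $\beta=a^k\delta^{j}$ with $k\ge1$, $j\in\{0,1\}$ and $\ell(\beta)=k+j$. Its generalised eigenspace is spanned by words in $U,V$ of length at least $\ell(\beta)$. On these, $\Phi-\beta$ increases length by at least $\nu$. So $(\Phi-\beta)^t$ vanishes there if $\ell(\beta)+t\nu>n$.

For the converse, work modulo the ideal generated by $UV$, which is stable under $\Phi$. The words $V^eU^k$ remain linearly independent, and
\[
\Phi(V^eU^k)\equiv\delta^ea^{k-1}f(V)\,V^eU^k.
\]
Since $f(\delta\zeta)=f(\zeta)$, it follows that
\[
(\Phi-\beta)^t(V^jU^k)\equiv\beta^t\,(f(V)/a-1)^t\,V^jU^k.
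\]
This is non-zero in $\cala_n$ if $\ell(\beta)+t\nu\le n$.

iii) Each $a^k$ has algebraic multiplicity one on $\cala_n$. The ideal $J$ generated by $Y$ contains $\Lambda^-$, so it is stable under $\Phi$. All eigenvalues on $J$ are zero, and none on the quotient is. So $J$ is the generalised kernel, and $s(0)$ is the least $t$ with $\ord\Phi^tY>n$.

We show by induction that $\ord\Phi^tY=o_t$, assuming $\Lambda^-\ne0$. Let $L\in J$ be the homogeneous part of $\Phi^tY$ of lowest degree. Then $X$ and $L$ are algebraically independent. Indeed, the lexicographically greatest word $w$ in $L$ contains $Y$, so it does not commute with $X$. Two non-commuting words generate a free monoid \cite[Ch.~1]{Lot83}. Hence distinct monomials in $X,L$ have distinct greatest words.

Now $\Phi^{t+1}Y=\Lambda^-(\Phi^tX,\Phi^tY)$, and the lowest part of $\Phi^tX$ is $a^tX$. So $\Phi^{t+1}Y$ has no terms of degree below $o_{t+1}$. Its part of that degree is
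\begin{equation}\label{eq:lowest}
\sum_{i+jo_t=o_{t+1}}\Lambda^-_{ij}(a^tX,L),
\end{equation}
which is non-zero by algebraic independence. This completes the induction.

If $\tau$ is a flip and $\eps$ is antipalindromic, then $\tau e^\Lambda=e^\Lambda$, so $\Lambda^-=0$. In the other cases $\rho$ exists. Indeed, by Vandermonde's determinant the $M_k$ cannot all vanish, and the even ones all vanish only for antipalindromic $\eps$. The terms of $\Lambda^-$ linear in $Y$ are given by the bracketed series in \eqref{eq:linY} for rotations, and by its even part for flips. So $\rho$ is the least $i$ with $\Lambda^-_{i1}\ne0$. Since $\delta=0$, any component with $j\ne1$ has $i\ge1$ and $j\ge2$. It then has $i+jo_t\ge1+2o_t$, which is at least $\rho+o_t$ once $o_t\ge\rho-1$. The remaining assertions follow, because $o_t$ is strictly increasing.
\end{proof}

\subsection{Generalised Eigenvectors}

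The change of variables also gives a basis adapted to $R$, for every pattern. Define polynomials $E_{ij}$ of bidegree $(i,j)$ by
\[
e^{X+Y}=\sum_{i,j\ge0}E_{ij}(U,V).
\]
They depend only on $\eps$ and the kind of $\tau$. Each is found by a finite computation in $\cala_{i+j}$.

\begin{thm}\label{thm:basis}
Let $\calh$ be cocommutative. Fix homogeneous bases of the primitives fixed by $\tau$ and of those negated by $\tau$. For multisets $\{p_1,\dots,p_i\}$ and $\{\bp_1,\dots,\bp_j\}$ from these bases, $E_{ij}\langle p;\bp\rangle$ is a generalised eigenvector of $R_\eps$ with eigenvalue $\beta=a^i\delta^j$. These vectors form a basis of $\calh$. Those of degree $n$ with $s(\beta)=1$ are eigenvectors.
\end{thm}

\begin{example}
For the rotation with $\eps=(+,-)$ we have $\Lambda=2X-[X,Y]+\frac13[Y,[Y,X]]+\cdots$. Hence $V=Y$ and $U=X+\frac16[Y,[Y,X]]+\cdots$. This gives
\[
E_{11}=\tfrac12(XY+YX),\qquad E_{12}=\tfrac12YXY.
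\]
Direct calculation confirms that $R(p\bp+\bp p)=2[\bp,p]$, that $R[\bp,p]=0$, and that $R(\bp_1p\bp_2+\bp_2p\bp_1)=0$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
Put $\Pi_{ij}=\ev(E_{ij}(U,V))$. The lowest part of $E_{ij}(U,V)$ is $E_{ij}(X,Y)$. So by Lemma \ref{lem:ev}.ii, $E_{ij}\langle p;\bp\rangle$ lies in the image of $\Pi_{ij}$.

For $x,y\in\kk$, the substitution $\Gamma:U\mapsto xU,\ V\mapsto yV$ has $\hat\Gamma=\sum x^iy^j\Pi_{ij}$. Comparing coefficients in Lemma \ref{lem:ev}.i gives $\ev(G)\circ\Pi_{ij}=\ev(G')$, where $G'$ is the component of $G$ of bidegree $(i,j)$ in $U,V$. Take $G=(\Phi-\beta)^{s(\beta)}(e^{X+Y}-1)$. In $\cala_n$ it has no component in the generalised eigenspace of $\beta$, so $G'=0$ there. By \eqref{eq:poly}, $(R-\beta)^{s(\beta)}\circ\Pi_{ij}=0$ on $\calh_n$.

When $X$ and $Y$ are made to commute, $U,V$ become $X,Y$, and $E_{ij}$ becomes $X^iY^j/(i!\,j!)$. So $E_{ij}\langle p;\bp\rangle$ is $p_1\cdots p_i\bp_1\cdots\bp_j$ plus terms of smaller length. The PBW theorem shows that these vectors form a basis.
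\end{proof}

\section{Riffle-Shuffle Operators on General Hopf Algebras}\label{sec:general}

Without commutativity or cocommutativity the blocks can be larger. We find their exact maximal sizes for Pang's rotation operators and for the Adams operators.

\begin{thm}\label{thm:universal}
Let $\eps$ be alternating, or equal to $(+,\dots,+)$. Consider all graded connected Hopf algebras $\calh$ over $\kk$, with all involutive graded Hopf morphisms $\tau$. The monic polynomial of least degree that annihilates $R_\eps$ on every such $\calh_n$ is
\[
z^{\,e}\prod_{\beta\in\cale_n\setminus\{0\}}(z-\beta)^{n+1-\ell(\beta)},\qquad e=\begin{cases}2n-1&\text{if }\delta=0,\\0&\text{otherwise}.\end{cases}
\]
In particular, for the Adams operator $\Psi_a$ with $a\ge2$ it is $\prod_{k=1}^n(z-a^k)^{n+1-k}$.
\end{thm}

The lower bounds come from one family of examples, which is an instance of Radford's biproduct \cite{Rad85}. Let $Z$ be the free module of rank one over $\kk[u,v]/(u^n,v^n)$ on a generator $y$. Grade it by $\deg y=n$, $\deg u=1$ and $\deg v=-1$, so that all its degrees are positive. Let $\calk$ be the algebra generated by $Z$ and an element $\xi$ of degree one, with relations
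\[
\xi w-w\xi=uw\qquad(w\in Z).
\]
It is an Ore extension of the tensor algebra $T(Z)$, so $\calk=T(Z)\otimes\kk[\xi]$ as a vector space. Make $\xi$ primitive, and put
\[
\Delta w=w\otimes1+\sum_{j\ge0}\frac{\xi^j}{j!}\otimes v^jw\qquad(w\in Z).
\]
This respects the relations because $u$ and $v$ commute, and it is coassociative by the binomial theorem. So $\calk$ is a graded connected Hopf algebra. For either sign $\eta=\pm1$, the map $\tau$ that fixes $\xi$ and multiplies $Z$ by $\eta$ is an involutive Hopf morphism.

\begin{lem}\label{lem:test}
Let $\eps$ be as in Theorem \ref{thm:universal}. Put $\kappa=a$ if $\eta=1$, and $\kappa=\delta$ if $\eta=-1$. Then $R$ has a Jordan block on $\calk_n$ with eigenvalue $\kappa$ and size at least $n$. If $\kappa=0$, it has one of size at least $2n-1$.
\end{lem}

\begin{proof}
For $0\le r<a$, let $\eta_r$ be the scalar by which $T_{r+1}$ acts on $Z$. Then $\sum_r\eta_r=\kappa$. Put $\kappa'=\sum_rr\eta_r$.

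Let $\xi_k$ denote $\xi$ in the $k$th tensor factor. Then $\Delta^{[a]}w$ is the sum over $r$ of $\exp(v(\xi_1+\dots+\xi_r))$ applied to $w$ in factor $r+1$. Also $\Delta^{[a]}\xi=\xi_1+\dots+\xi_a$. Identify $Z\cdot\kk[\xi]$ with $Z\otimes\kk[\xi]$. On this space, left multiplication by $\xi$ is $\xi+u$. So multiplying the factors replaces $\xi_1,\dots,\xi_r$ by $\xi+u$, and the other $\xi_k$ by $\xi$.

The elements $(u^iv^{i+j}y)\xi^j$ with $i+j<n$ are linearly independent and have degree $n$. Denote them by $h^i\omega^j$. This identifies their span with the ring $Q=\kk[h,\omega]/(h,\omega)^n$. By the previous paragraph, $R$ acts on $Q$ by
\begin{equation}\label{eq:transfer}
(Rf)(h,\omega)=\sum_{r=0}^{a-1}\eta_r\,e^{r(\omega+h)}f(h,a\omega+rh).
\end{equation}
The case $n=1$ is clear, so let $n\ge2$.

Suppose $\kappa\ne0$. Then the sequence $(\eta_r)$ is constant, or alternating of odd length. It is palindromic in both cases, so $\kappa'=\kappa(a-1)/2\ne0$. The operator \eqref{eq:transfer} commutes with multiplication by $h$. It is triangular when monomials are ordered by total degree and then by the power of $h$, with diagonal entry $\kappa a^j$ at $h^i\omega^j$. So the generalised eigenspace of $\kappa$ has dimension $n$.

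Let $f$ be the component of $1$ in this space. It has constant term $1$, so $f,hf,\dots,h^{n-1}f$ is a basis of the space. Hence $Rf=(\kappa+g_1h+\cdots)f$ for some polynomial in $h$. Modulo $(h,\omega)^2$ we have
\[
R1=\kappa+\kappa'(\omega+h),\qquad R\omega=a\kappa\,\omega+\kappa'h,\qquad Rh=\kappa h.
\]
Let $b$ be the coefficient of $\omega$ in $f$. Comparing coefficients of $\omega$ gives $\kappa'+a\kappa b=\kappa b$, so $b=-1/2$. Comparing coefficients of $h$ gives $g_1=\kappa'(1+b)\ne0$. Thus $R-\kappa$ acts on this space as $h$ times a unit of $\kk[h]/(h^n)$, which is a single block of size $n$.

Now suppose $\kappa=0$. Then $(\eta_r)$ is alternating of even length, and $\kappa'=\pm a/2\ne0$. Give $h^i\omega^j$ the weight $2i+j$. By \eqref{eq:transfer},
\[
R(h^i\omega^j)=\kappa'\big(a^jh^i\omega^{j+1}+ja^{j-1}h^{i+1}\omega^{j-1}\big)+\text{terms of larger weight}.
\]
So $R$ is nilpotent on $Q$. The largest weight in $Q$ is $2n-2$, attained only by $h^{n-1}$. Therefore $R^{2n-2}1=(\kappa')^{2n-2}N\,h^{n-1}$, where $N$ is a sum of non-negative integers indexed by paths of monomials. The path $1,\omega,h,h\omega,h^2,\dots,h^{n-1}$ contributes a positive term, so $R^{2n-2}1\ne0$.
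\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
For the eigenvalue $0$, combine the upper bound in Theorem \ref{thm:blocks} with Lemma \ref{lem:test}.

Let $\beta\ne0$. The Hopf algebra $\gr_F\calh$ is cocommutative, so by Theorem \ref{thm:minpoly} the eigenvalue $\beta$ has only blocks of size one there. A PBW monomial in $F^i/F^{i+1}$ has length at most $i$. Hence $\beta$ occurs in degree $n$ only in the layers with $\ell(\beta)\le i\le n$. Its blocks on $\calh_n$ therefore have size at most $n+1-\ell(\beta)$.

For sharpness, write $\beta=\kappa a^i\delta^j$ with $\kappa\in\{a,\delta\}$ and $i+j=\ell(\beta)-1$. Construct $\calk$ with $n'=n+1-\ell(\beta)$ in place of $n$, and with the sign $\eta$ that gives $\kappa$. Put $\calh=\calk\otimes\kk[p,\bp]$, where $p,\bp$ are primitives of degree one with $\tau p=p$ and $\tau\bp=-\bp$. On $\calh$, the operator $R$ is the tensor product of the corresponding operators on the two factors. The vector $p^i\bp^j$ has the non-zero eigenvalue $a^i\delta^j$. Tensoring it with the block from Lemma \ref{lem:test} gives a block of size at least $n'$ for $\beta$ in degree $n$.
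\end{proof}

\begin{rem*}
Suppose that $\eps$ is alternating and $\tau$ is not a Hopf morphism. After dualising if necessary, $\tau$ induces a flip on $\gr_F\calh$. The same argument then bounds the blocks by $n+1-\ell(\beta)$ for every $\beta$, including $0$. We do not claim that this bound is sharp.
\end{rem*}

\section{Applications to Card-Shuffling}\label{sec:cards}

Take a deck of $n$ distinct cards, each with two orientations, and fix a pattern $\eps$. Cut the deck multinomially into $a$ piles, turn the $r$th pile whenever $\eps_r=-1$, and choose a uniform interleaving of the piles. Turning means either always rotating by $180^\circ$, or always flipping over, which also reverses the order of the pile. By \cite[Secs.~4.1, 5.1]{Pan21}, the transition matrix $K$ is, up to transposition, the matrix of $a^{-n}R_\eps$ on $\mathbb R\calb_n$.

Theorem \ref{thm:minpoly} thus gives the minimal polynomial of every such shuffle, and Corollary \ref{cor:diag} lists those that are diagonalisable for all deck sizes. The case left open in \cite{Pan21} has blocks of the largest size that Theorem \ref{thm:blocks} allows.

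\begin{cor}
Let $a$ be even, and let $K$ be the $a$-pile riffle-shuffle that rotates every other pile. Its minimal polynomial is
\[
z^n\prod_{k=0}^{n-1}(z-a^{-k}),
\]
and the eigenvalue $0$ has exactly $n$ Jordan blocks of size $n$. If $K_k$ is the spectral projection for $a^{-k}$, then $K^t=\sum_{k=0}^{n-1}a^{-kt}K_k$ holds if and only if $t\ge n$.
\end{cor}

\begin{proof}
Here $\delta=0$ and $M_1=\pm a$, so $\rho=1$. Theorem \ref{thm:minpoly} gives the minimal polynomial, and the statement about $K^t$ follows from it.

The number of blocks of size $n$ is the rank of $R^{n-1}$ on the generalised kernel. By \eqref{eq:poly}, the projection onto that kernel is $\ev(G)$, where $G$ is $Y$ plus longer words containing $Y$. Only the bidegree $(1,1)$ contributes to \eqref{eq:lowest}, so the lowest part of $\Phi^tY$ is a non-zero multiple of $(\ad X)^tY$. Hence $\Phi^{n-1}G$ is a non-zero multiple of $(\ad X)^{n-1}Y$ in $\cala_n$.

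It remains to find the rank of $\ev((\ad X)^{n-1}Y)$. The space $\mathbb R\calb_n$ has a basis of products, in all orders, of one factor $r\pm\bar r$ for each $r$. As in Lemma \ref{lem:ev}.ii, such a product is killed unless exactly one factor has a minus sign. In that case its image is non-zero and depends only on which $r$ has this sign. The $n$ images involve different sets of factors, so they are linearly independent.
\end{proof}

\end{document}
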